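\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1in,vmargin=.75in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Od}{\mathrm{O}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\eps}{\epsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf Optimal Bounds for the Tightness of the Semidefinite Relaxation of the Generalized Orthogonal Procrustes Problem}
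\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much noise can the semidefinite relaxation of the generalized orthogonal Procrustes problem tolerate before it stops returning the least squares estimator? Consider $n$ orthogonally transformed copies of a point cloud $A\in\RR^{d\times m}$ in Gaussian noise of level $\sigma$. Put $\lambda=\smin(A)/\sigma$, $\SNR=\lambda^4/(\lambda^2+m/n)$ and $L=\log(\min\{m,n\}+\log n)$. We prove that the relaxation is tight with high probability if $\SNR\ge(2+\eps)L+C_\eps d$, whatever the condition number of $A$. No better condition in terms of $\smin(A)$ exists: the order $d+L$ is optimal for all $m>d$, and the constant $2$ is optimal when $d=o(L)$. With $\log n$ in place of $L$, the generalized power method converges linearly to the least squares estimator. These results remove the factor $\sqrt d$ and the condition number from the best previous bound, and improve its dependence on $m$ and $n$. For any fixed point cloud of rank $d$ with $m>d$, the critical noise level is $\smin(A)/\sqrt{2\log\log n}$. Hence rank recovery at a constant noise level, conjectured by Bandeira, Khoo, and Singer, fails as $n\to\infty$.
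\end{abstract}

\section{Introduction}

Let $A\in\RR^{d\times m}$ be an unknown cloud of $m$ points in $\RR^d$, of rank $d$. We are given
\begin{equation}\label{model}
A_i=O_iA+\sigma W_i,\qquad 1\le i\le n,
\end{equation}
where the $O_i$ are unknown orthogonal matrices and the $W_i$ have independent standard Gaussian entries. The generalized orthogonal Procrustes problem (GOPP)~\cite{G75} asks for the transforms that align these clouds. Its least squares formulation is nonconvex. Bandeira, Khoo, and Singer~\cite{BKS14} observed that a semidefinite programming (SDP) relaxation nevertheless solves it exactly when the noise is moderate, and they conjectured that there is a positive noise level below which this happens with high probability. Our first question is:
\begin{center}{\em What is the exact noise level at which the relaxation ceases to be tight?}\end{center}

To our knowledge, the best sufficient condition is due to Ling~\cite{L21}. With $\kappa$ the condition number of $A$, it reads
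\begin{equation}\label{ling}
\sigma\lesssim\frac{\smin(A)}{\kappa^4\sqrt d\,\big(\sqrt d+\sqrt{m/n}+\sqrt{\log n}\big)}.
\end{equation}
Under this condition the generalized power method (GPM) also converges to the solution of the SDP. Ling conjectured that the factor $\kappa^4\sqrt d$ is not needed. This leads to our second question:
\begin{center}{\em Does the generalized power method succeed without the loss in $d$ and $\kappa$?}\end{center}

We answer both in terms of
\begin{equation}\label{snr}
\lambda=\frac{\smin(A)}{\sigma},\qquad \SNR=\frac{\lambda^4}{\lambda^2+m/n},\qquad L=\log\big(\min\{m,n\}+\log n\big).
\end{equation}
The optimal condition for tightness is $\SNR\gtrsim d+L$, that is,
\begin{equation}\label{ours}
\sigma\lesssim\frac{\smin(A)}{\sqrt{d+L}+\big((d+L)m/n\big)^{1/4}},
\end{equation}
and the power method succeeds when $\SNR\gtrsim d+\log n$.

\subsection{Related works}

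Tightness for continuous groups was first proved for phase synchronization by Bandeira, Boumal, and Singer~\cite{BBS17}. Zhong and Boumal~\cite{ZB18} improved their noise level by a leave-one-out analysis of the GPM. Ling carried this analysis over to $\Od(d)$ synchronization~\cite{L22} and to the GOPP~\cite{L21}, in both cases with a loss of $\sqrt d$. A deterministic bound for the GOPP is in~\cite{L21a}. Later work on the Burer--Monteiro landscape~\cite{L26} and on uncertainty quantification~\cite{Luo26} keeps the factor $\sqrt d$ and a power of $\kappa$. From~\cite{ZB18,L21} we take the outline of the convergence proof: the iteration contracts on a basin, and one shows that the first iterates stay there. We replace the leave-one-out sequences by Gaussian concentration and exchangeability.

For $d=1$, model~\eqref{model} is a mixture of two Gaussians. Ndaoud~\cite{N22} showed that exact recovery of the labels has the threshold $\SNR=2\log n$, and Chen and Yang~\cite{CY21} attained the exact recovery threshold for Gaussian mixtures with an SDP in moderate dimensions. We find that for $m\ll n$ the relaxation remains tight far below this threshold, where the least squares estimator makes many errors.

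Zhang~\cite{Z25} bounded the distance between the SDP solution and the least squares estimator for phase synchronization at high noise. Our comparison with a truncated problem, and the additive term in our contraction estimate, are close to ideas in that paper. Our bound on the probability of a nearly singular block is in the spirit of Wegner's estimate~\cite{W81} and of the isolation lemma~\cite{MVV87}.

\subsection{Organization of our paper}
Section~\ref{s:prelim} recalls the relaxation and the power method. Section~\ref{s:main} states and discusses the results, and Section~\ref{s:proof} proves them.

\subsection{Notations}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\sigma_k$ for the $k$th largest singular value. If $X$ has $nd$ rows, then $X_i$ is its $i$th block of $d$ rows, and $X_I$ consists of the blocks with $i\in I$. The set $\Od(d)^n\subset\RR^{nd\times d}$ consists of the matrices with orthogonal blocks, and $Z$ is the one whose blocks all equal $I_d$. We put $\rho=m/n$ and
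\[
\bar S=\tfrac1nZ^\top S,\qquad S_\perp=S-Z\bar S,\qquad d_F(S,\wt S)=\min_{Q\in\Od(d)}\|S-\wt SQ\|_F .
\]

\section{Preliminaries}\label{s:prelim}

\subsection{Semidefinite programming relaxation}
Let $D\in\RR^{nd\times m}$ have blocks $A_i$. The least squares estimator minimizes $\sum_i\|A_i-S_iX^\top\|_F^2$ over $S\in\Od(d)^n$ and $X\in\RR^{m\times d}$. The best $X$ is $\frac1nD^\top S$, so the problem is to maximize $\|D^\top S\|_F^2$ over $\Od(d)^n$. Its relaxation is
\begin{equation}\label{sdp}
\max\ \lag DD^\top,G\rag\quad\text{subject to}\quad G\succeq0,\quad G_{ii}=I_d\ \ (1\le i\le n).\tag{SDP}
\end{equation}
The feasible matrices of rank $d$ are the $SS^\top$ with $S\in\Od(d)^n$. We say that~\eqref{sdp} is \emph{tight} if its maximizer is unique and has rank $d$. In that case the least squares estimator is unique up to a global orthogonal transform. We say that~\eqref{sdp} \emph{fails} if no maximizer has rank $d$.

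\subsection{Generalized power method}
For a square matrix $M$, let $\PP(M)$ be an orthogonal polar factor of $M$, that is, a maximizer of $\lag M,Q\rag$ over $\Od(d)$. It is unique if $M$ is invertible. Let $\PP_n$ apply $\PP$ to each block. Let $U$ hold the top $d$ left singular vectors of $D$, scaled so that $U^\top U=nI_d$. For a shift $0\le\theta\le m$, the iteration is
\begin{equation}\label{gpm}
S^0=\PP_n(U),\qquad S^{t+1}=\PP_n\big((DD^\top-\theta\sigma^2I)S^t\big).\tag{GPM}
\end{equation}
The method of~\cite{L21} is the case $\theta=0$. The shift changes the objective only by a constant. It is needed only when $m\gtrsim n\lambda^2$, which is outside the range of~\eqref{ling}.

\section{Main results}\label{s:main}

We begin with the power method.

\begin{theorem}\label{thm:gpm}
For $\eps>0$ and $\gamma>1$ there is $C_0=C_0(\eps,\gamma)$ with the following property. Suppose that
\[
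\SNR\ge(2+\eps)\gamma\log n+C_0d,\qquad m-\theta\le n\lambda^2/C_0 .
\]
Then, with probability at least $1-C_0n^{1-\gamma}$, \eqref{sdp} is tight, its maximizer is $S^\infty(S^\infty)^\top$ for a fixed point $S^\infty$ of~\eqref{gpm}, and
\[
d_F(S^t,S^\infty)\le8^{-t}d_F(S^0,S^\infty)\qquad\text{for all }t\ge0.
\]
Moreover, both $S=S^0$ and $S=S^\infty$ satisfy
\begin{equation}\label{block}
\min_{Q\in\Od(d)}\max_i\|S_i-O_iQ\|\le C_0\sqrt{(d+\log n)/\SNR}.
\end{equation}
\end{theorem}

The choice $\theta=m$ is always allowed. The choice $\theta=0$ is allowed when $\sigma\lesssim\smin(A)/(\sqrt d+\sqrt{m/n}+\sqrt{\log n})$, which is~\eqref{ling} without the factor $\kappa^4\sqrt d$. For the relaxation itself, the term $\log n$ can be reduced.

\begin{theorem}\label{thm:tight}
For $0<\eps<1$ there is $C_0=C_0(\eps)$ such that, for all $n$, $m$, $d$ and $A$, if
\[
\SNR\ge(2+\eps)L+C_0d,
\]
then \eqref{sdp} is tight with probability at least $1-C_0e^{-\eps L/8}$.
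\end{theorem}

Note that $L\ge\log\log n$, so this probability tends to one as $n\to\infty$. The next theorem goes in the opposite direction. It assumes $m>d$, since for $m=d$ there is almost surely a maximizer of rank $d$.

\begin{theorem}\label{thm:fail}
There is an absolute constant $c_0>0$ with the following property. Fix $0<\eps<1$ and let $n\to\infty$, with $m>d$, $A$ and $\sigma$ depending on $n$. Then \eqref{sdp} fails with probability tending to one in each of these cases:
\begin{enumerate}[(a)]
\item $d$ is fixed, $m\le\sqrt n$, and $\lambda^2\le(2-\eps)\log\log n$;
\item $d=1$ and $\SNR\le(2-\eps)L$;
\item $d\to\infty$, $AA^\top$ is a multiple of $I_d$, $\SNR\le c_0d$, and either $m\ge d/c_0$ or $m\le(1+c_0)d$.
\end{enumerate}
\end{theorem}

Together these results determine the best condition that can be stated in terms of $\smin(A)$. Let $\SNR_*(n,m,d)$ be the infimum of all $s$ such that~\eqref{sdp} is tight with probability at least $1/2$ for every $A$ and $\sigma$ with $\SNR\ge s$.

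\begin{corollary}\label{cor:opt}
There are absolute constants $c,C>0$ such that, for all large $n$ and all $m>d\ge1$,
\[
c(d+L)\le\SNR_*(n,m,d)\le C(d+L).
\]
If $d=o(L)$, then $\SNR_*(n,m,d)=(2+o(1))L$.
\end{corollary}

Here are some consequences. For a fixed $A$ with $m>d$, Theorems~\ref{thm:tight} and~\ref{thm:fail}(a) give a sharp transition at
\[
\sigma=\frac{\smin(A)}{\sqrt{2\log\log n}}.
\]
Conjecture~1 of~\cite{BKS14} concerns points drawn uniformly from $[0,1]^d$, $d\ge2$, and does not specify an asymptotic regime. If its critical noise level is meant to be independent of $n$, with $m$ and $d$ fixed and $n\to\infty$, then the conjecture is false. A constant noise level is tolerated once $m$ grows slowly: since $\smin(A)^2=(1+o(1))m/12$ for such points, the transition is at $m=24\sigma^2\log\log n$. Likewise, \cite{L21} conjectures tightness for $\sigma\lesssim\smin(A)/(\sqrt d+\sqrt{m/n}+c\sqrt{(\log n)/n})$. This is true if the last term is replaced by $\sqrt L$, and false as stated.

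Because Theorem~\ref{thm:gpm} is uniform in $m$, it also removes the factor $\sqrt d$ from the tightness bound of~\cite{L22} for synchronization.

\begin{corollary}\label{cor:sync}
Let $Y=OO^\top+\varsigma V$, where $O\in\Od(d)^n$ and $V$ is a GOE matrix with off-diagonal variance $1$. If $n/\varsigma^2>(2+\eps)\gamma\log n+C_0d$, with $C_0$ as in Theorem~\ref{thm:gpm}, then \eqref{sdp} with $Y$ in place of $DD^\top$ is tight with probability at least $1-C_0n^{1-\gamma}$.
\end{corollary}

Three questions remain open. First, for $d\ge2$ and $m\ge(\log n)^{1+\eps}$, we prove that the constant $2$ is sharp for the worst $A$ with a given $\smin(A)$, and not for every $A$. Second, we do not determine the constant in front of $d$. Third, we do not know whether~\eqref{gpm} finds the optimum when $2L<\SNR<2\log n$.

\section{Proofs}\label{s:proof}

By scaling and by the rotational invariance of the noise, we may assume that $\sigma=1$, $O_i=I_d$ and $A=[\Sigma,0]$, where $\Sigma=\diag(s_1,\dots,s_d)\succeq\lambda I_d$. Split the noise as $W=[E,H]$, where $E$ has $d$ columns. Then $D=[F,H]$ with $F=Z\Sigma+E$, and
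\[
\LL:=\tfrac1n(DD^\top-\theta I)=\tfrac1nFF^\top+N,\qquad N:=\tfrac1n(HH^\top-\theta I).
\]
One step of~\eqref{gpm} is $\TT=\PP_n\circ\LL$.

We use the following standard facts~\cite{V18} without further comment. A $K$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $Kt$ with probability at most $2e^{-t^2/2}$. For a standard Gaussian $p\times q$ matrix $V$, each of the bounds
\[
\|V\|\le\sqrt p+\sqrt q+t,\quad \sigma_p(V)\ge\sqrt q-\sqrt p-t,\quad \|VV^\top-qI\|\le C\big(\sqrt{q(p+t^2)}+p+t^2\big)
\]
holds with probability at least $1-2e^{-t^2/2}$, and for the first the factor $2$ can be dropped.

\subsection{An overview: the certificate and the basin of attraction}

The following form of the usual dual certificate does not involve $\|A\|$.

\begin{lemma}\label{lem:cert}
Let $S\in\Od(d)^n$ satisfy $\LL S=\Lambda S$, where $\Lambda$ is symmetric and block diagonal. If $\Lambda\succ N$, then $SS^\top$ is the unique maximizer of~\eqref{sdp}.
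\end{lemma}
\begin{proof}
The matrix $\Lambda-\LL$ is positive definite on the kernel of $F^\top$, so it has at most $d$ nonpositive eigenvalues. It annihilates $S$. Hence it is positive semidefinite and its kernel is the range of $S$. For feasible $G$ we have $\lag\LL,G\rag=\Tr\Lambda-\lag\Lambda-\LL,G\rag\le\Tr\Lambda$. Equality holds exactly when $G=SKS^\top$ for some $K$, and then $G_{11}=I_d$ forces $K=I_d$.
\end{proof}

The plan is as follows. A contraction estimate in the Frobenius norm shows that each iterate is a Lipschitz function of the noise. Gaussian concentration then controls the iterate in the \emph{operator} norm, and exchangeability of the blocks controls its mean. This avoids the factor $\sqrt d$. The condition number is avoided by treating all perturbations of polar factors as multiplicative. In Theorem~\ref{thm:tight} some blocks of $\Lambda$ are nearly singular, and we count them by a convexity argument.

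Until the end of Section~\ref{ss:wegner}, we fix $0<\eta<1/10$ and $\gamma>1$, and constants $C,C_1,C_2$ depend only on these. We then choose $\delta>0$ small, then $\alpha>0$ small in terms of $\delta$, and then $n$ large. For bounded $n$ the theorems hold trivially after enlarging $C_0$. We assume
\begin{equation}\label{standing}
d\le\alpha^2\,\SNR,\qquad m-\theta\le\alpha n\lambda^2,
\end{equation}
and put $\beta=\SNR^{-1/2}$. Thus $\beta\lambda^2=\sqrt{\lambda^2+\rho}$, $1/\lambda\le\beta$ and $\beta\sqrt d\le\alpha$.

Call $W$ \emph{bounded} if, for a fixed large constant $C$,
\[
\|E\|\le C\sqrt{nd},\qquad\|H\|\le C\sqrt{nd+m},\qquad\|N\|\le C\alpha\lambda^2 .
\]
Since $d+\sqrt{d\rho}\le2\alpha\lambda^2$, Gaussian noise is bounded with probability $1-O(e^{-n})$. For bounded $W$ and $\wt W$, with a tilde marking the objects built from $\wt W$, we have
\begin{equation}\label{dN}
\|E\|\le C\alpha\lambda\sqrt n,\qquad\|N-\wt N\|_F\le C\beta\lambda^2n^{-1/2}\|W-\wt W\|_F .
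\end{equation}
Call an index $i$ \emph{regular} if
\[
\|E_i+(NZ)_i\Sigma^{-1}\|\le(1-2\eta)\lambda,\qquad\|(NZ)_i\|\le2\lambda^2 .
\]
The basin of attraction is
\[
\NN_\delta=\Big\{S\in\RR^{nd\times d}:\ S^\top S=nI_d,\ \ \|S_\perp\|\le\delta\sqrt n,\ \ \max_i\|(NS_\perp)_i\|\le\delta\lambda^2\Big\}.
\]
It depends on the noise only through $H$. For $S\in\NN_\delta$ we have $(1-\delta^2)I\preceq\bar S^\top\bar S\preceq I$.

\subsection{Contraction mapping}

The first lemma is a variant of the relative perturbation bound of Li~\cite{Li97}.

\begin{lemma}\label{lem:polar}
Let $M,\wt M$ be invertible and $\Delta=M-\wt M$. Then $\|\PP(M)-\PP(\wt M)\|_F$ is at most
\[
\min\big\{\|\Delta M^{-1}\|_F+\|\Delta\wt M^{-1}\|_F,\ \ \|M^{-1}\Delta\|_F+\|\wt M^{-1}\Delta\|_F\big\}.
\]
\end{lemma}
\begin{proof}
Take singular value decompositions $M=U\mu V^\top$ and $\wt M=\wt U\wt\mu\wt V^\top$. The matrix $X=\wt U^\top U-\wt V^\top V$ has the same Frobenius norm as $\PP(M)-\PP(\wt M)$, and
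\[
X\mu+\wt\mu X=\wt U^\top\Delta V-\wt V^\top\Delta^\top U=P\mu-\wt\mu Q,
\]
where $P=\wt U^\top\Delta M^{-1}U$ and $Q=\wt U^\top(\Delta\wt M^{-1})^\top U$. Hence $|X_{ab}|\le|P_{ab}|+|Q_{ab}|$, which gives the first bound. The second follows by transposition.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $W$ be bounded and $S\in\NN_\delta$. The singular values of $J:=\frac1n\Sigma^{-1}F^\top S$ lie in $[1/2,2]$, and
\[
(\LL S)_i=B_i\Sigma J,\qquad B_i:=F_i+(NS)_iJ^{-1}\Sigma^{-1}.
\]
If $i$ is regular, then $\|B_i-\Sigma\|\le(1-\eta)\lambda$. In particular $\smin(B_i)\ge\eta\lambda$, $\smin(B_i\Sigma^{-1})\ge\eta$ and $\smin((\LL S)_i)\ge\eta\lambda^2/2$.
\end{lemma}
\begin{proof}
We have $J=\bar S+\frac1n\Sigma^{-1}E^\top S$, so $\|J-\bar S\|\le C\alpha$. The factorization is immediate. Also
\[
B_i-\Sigma=E_i+(NZ)_i\Sigma^{-1}+(NZ)_i(\bar SJ^{-1}-I)\Sigma^{-1}+(NS_\perp)_iJ^{-1}\Sigma^{-1},
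\]
which has norm at most $(1-2\eta+C\alpha+2\delta)\lambda$ if $i$ is regular.
\end{proof}

\begin{proposition}\label{prop:con}
Let $W,\wt W$ be bounded, and let every index outside a set $I$ be regular for both. If $S\in\NN_\delta$ and $\wt S\in\wt\NN_\delta$, then for any choice of the polar factors
\[
d_F(\TT S,\wt\TT\wt S)\le\tfrac18d_F(S,\wt S)+C_1\beta\|W-\wt W\|_F+2\sqrt{d|I|}.
\]
\end{proposition}
\begin{proof}
Rotate $\wt S$ so that $S^\top\wt S\succeq0$. Then $\Delta=S-\wt S$ has $\|\Delta\|_F=d_F(S,\wt S)$. For $T=S+\wt S$ we have $T^\top\Delta=0$, that is, $n\bar T^\top\bar\Delta=-T_\perp^\top\Delta$. Moreover $\|T_\perp\|\le2\delta\sqrt n$ and $n\bar T^\top\bar T=T^\top T-T_\perp^\top T_\perp\succeq nI$. Thus $\sqrt n\|\bar\Delta\|_F\le2\delta\|\Delta\|_F$. Together with~\eqref{dN}, this gives
\[
\sqrt n\,\|J-\wt J\|_F+\lambda^{-2}\|NS-\wt N\wt S\|_F\le C(\delta+\alpha)\|\Delta\|_F+C\beta\|W-\wt W\|_F .
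\]
For $i\notin I$, apply the first bound of Lemma~\ref{lem:polar} to $B_i\Sigma J$ and $\wt B_i\Sigma J$, and the second to $\wt B_i\Sigma J$ and $\wt B_i\Sigma\wt J$. In both cases the common factors cancel. Since $\|(\wt N\wt S)_i\|\le3\lambda^2$, we get
\begin{align*}
\|(\TT S)_i-(\wt\TT\wt S)_i\|_F&\le C\lambda^{-1}\|B_i-\wt B_i\|_F+C\|J-\wt J\|_F\\
&\le C\big(\lambda^{-1}\|E_i-\wt E_i\|_F+\lambda^{-2}\|(NS-\wt N\wt S)_i\|_F+\|J-\wt J\|_F\big).
\end{align*}
Sum the squares over $i\notin I$, and use the bound $2\sqrt d$ for each $i\in I$.
\end{proof}

\subsection{Convergence analysis via concentration and exchangeability}

Let $\pi$ fix $H$ and replace each $E_i$ by its Euclidean projection onto the operator norm ball of radius $(1-3\eta)\lambda$. This map is $1$-Lipschitz. In this subsection, $W$ is either standard Gaussian or the image of a standard Gaussian matrix under $\pi$. The second case is needed for Theorem~\ref{thm:tight}. We also assume that
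\begin{equation}\label{either}
\log n\le2\,\SNR,\qquad\text{or}\qquad\theta=0\ \text{ and }\ m\le n^{1/4}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\Pr(W\in\Omega)\ge1/2$, and let $\Phi:\Omega\to\RR^{a\times b}$ be $K$-Lipschitz in the Frobenius norms. Then for $t\ge0$
\[
\Pr\Big(W\in\Omega,\ \ \big\|\Phi(W)-\E[\Phi(W)\mid W\in\Omega]\big\|>CK(\sqrt{a+b}+t)\Big)\le e^{-t^2}.
\]
\end{lemma}
\begin{proof}
For unit vectors $u,v$, extend $u^\top\Phi v$ to a $K$-Lipschitz function $\phi$ on the whole space. Then $\phi(W)$ is a $K$-Lipschitz function of a Gaussian vector. Its conditional mean differs from its mean by at most $2\E|\phi-\E\phi|\le2K$. Now take a union bound over at most $9^{a+b}$ pairs $(u,v)$ from $1/4$-nets of the two spheres.
\end{proof}

Put $C_2=\max\{2C_1,32/\eta\}$. Let $\Omega$ be a set of bounded noise matrices that is invariant under permutations of the blocks and under $H\mapsto-H$. We call a map $W\mapsto S(W)$ \emph{stable} on $\Omega$ if $SS^\top$ is equivariant under these permutations and even in $H$, and
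\[
d_F(S(W),S(\wt W))\le C_2\beta\|W-\wt W\|_F\qquad\text{for }W,\wt W\in\Omega .
\]

\begin{lemma}\label{lem:key}
Let $S$ be stable on $\Omega$, with $\Pr(W\in\Omega)\ge2/3$. Suppose that on $\Omega$ either $S\in\Od(d)^n$, or $S^\top S=nI$ and $\|S_\perp\|\le C\sqrt{\alpha n}$. Then
$\Pr(W\in\Omega,\ S\notin\NN_{\delta/4})\le Cn^{-\gamma}e^{-d}$.
\end{lemma}
\begin{proof}
Suppose first that $S\in\Od(d)^n$. The map $SS^\top$ is $C\beta\sqrt n$-Lipschitz. By exchangeability, its conditional mean has diagonal blocks $I_d$ and a common off-diagonal block $\Xi$, with $\|\Xi\|\le1$. The compression of this mean to the orthogonal complement of the range of $Z$ is that of $I_n\otimes(I_d-\Xi)$, so it has norm at most $2$. The compression of $SS^\top$ is $S_\perp S_\perp^\top$. By Lemma~\ref{lem:conc}, outside an event of probability $e^{-nd}$,
\[
\|S_\perp\|^2\le2+C\beta\sqrt n\sqrt{nd}\le C\alpha n .
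\]
After shrinking $\Omega$, we may therefore assume in both cases that $\|S_\perp\|\le C\sqrt{\alpha n}$ on $\Omega$, and that $\Omega$ has probability at least $1/2$.

The matrix $\Phi=NS_\perp\bar S^\top$ depends on $S$ only through $SS^\top$. By~\eqref{dN},
\[
\|\Phi-\wt\Phi\|_F\le\|N-\wt N\|_F\|S_\perp\|+2\|\wt N\|\,d_F(S,\wt S)\le C\sqrt\alpha\,\beta\lambda^2\|W-\wt W\|_F .
\]
All blocks $\Phi_i$ have the same conditional mean. This is also the conditional mean of $\frac1nZ^\top\Phi$, so its norm is at most $C\alpha\lambda^2$. Lemma~\ref{lem:conc} and a union bound give, with the required probability,
\[
\max_i\|\Phi_i\|\le C\alpha\lambda^2+C\sqrt\alpha\,\beta\lambda^2\sqrt{d+\log n}.
\]
In the first case of~\eqref{either}, this is at most $C\sqrt\alpha\lambda^2$.

In the second case, $\Phi_i=H_i\Upsilon$ with $\Upsilon=\frac1nH^\top S_\perp\bar S^\top$. The map $\Upsilon$ is odd in $H$, so its conditional mean is zero. It is $Cn^{-1/2}$-Lipschitz, because $\beta\|H\|\le C\sqrt n$. Hence, with the required probability, $\max_i\|H_i\|\|\Upsilon\|\le C(m+\log n)/\sqrt n\le\alpha\lambda^2$.

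In both cases $\|(NS_\perp)_i\|\le2\|\Phi_i\|\le\delta\lambda^2/4$ for all $i$.
\end{proof}

Let $\Omega_0$ be the set of bounded $W$ for which every index is regular.

\begin{lemma}[Initialization]\label{lem:init}
On $\Omega_0$, the matrix $U$ is stable and $\|U_\perp\|\le C\alpha\sqrt n$. On the subset where $U\in\NN_{\delta/4}$, the matrix $S^0$ is stable.
\end{lemma}
\begin{proof}
We have $\LL U=U\Theta$ with $\Theta\succeq(\smin(F)^2/n-\|N\|)I\succeq\frac34\lambda^2I$. The other eigenvalues of $\LL$ are at most $\|N\|\le\lambda^2/4$. So for $W,\wt W\in\Omega_0$,
\[
g:=\sigma_d(D)-\sigma_{d+1}(\wt D)\ge\sqrt{\theta+3n\lambda^2/4}-\sqrt{\theta+n\lambda^2/4}\ge\sqrt n/(4\beta).
\]
Wedin's theorem~\cite{W72} gives $d_F(U,\wt U)\le2\sqrt n\|D-\wt D\|_F/g\le8\beta\|W-\wt W\|_F$.

Put $K=\frac1n\Sigma F^\top U\Theta^{-1}$. Then $U=(Z+E\Sigma^{-1})K+NU\Theta^{-1}$, where $E\Sigma^{-1}$ and $NU\Theta^{-1}$ have norm at most $C\alpha\sqrt n$. Hence the singular values of $K$ lie in $[1/2,2]$, and $\|U_\perp\|\le\|U-ZK\|\le C\alpha\sqrt n$. If $U\in\NN_{\delta/4}$, then Lemma~\ref{lem:factor} gives $U_i=B_i\Sigma^{-1}K$ and $\smin(U_i)\ge\eta/2$. By Lemma~\ref{lem:polar}, $d_F(S^0,\wt S^0)\le(4/\eta)\,d_F(U,\wt U)$.
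\end{proof}

\begin{proposition}\label{prop:conv}
Suppose that $\Pr(W\in\Omega_0)\ge0.9$. There is a set $\Omega\subset\Omega_0$ with $\Pr(W\in\Omega_0\setminus\Omega)\le Cn^{1-\gamma}$ on which the following hold. There is a fixed point $S^\infty$ of $\TT$ with $d_F(S^t,S^\infty)\le8^{-t}d_F(S^0,S^\infty)$. Both $S^0$ and $S^\infty$ are stable and lie in $\NN_{\delta/2}$. Finally, $\LL S^\infty=\Lambda S^\infty$ for a block diagonal $\Lambda\succeq(\eta\lambda^2/2)I$.
\end{proposition}
\begin{proof}
Let $\Omega^t$ be the subset of $\Omega_0$ on which $U,S^0,\dots,S^{t-1}$ lie in $\NN_{\delta/4}$. By Lemma~\ref{lem:init}, Proposition~\ref{prop:con} and induction, $S^t$ is stable on $\Omega^t$. Choose $T\le C\log(nd)$ with $4\cdot8^{-T}\sqrt{nd}\le\delta/4$, and put $\Omega=\Omega^{T+1}$. Applying Lemma~\ref{lem:key} to $U,S^0,\dots,S^T$ in turn gives the probability bound.

On $\Omega$ we have $d_F(S^{t+1},S^t)\le2\cdot8^{-t}\sqrt{nd}$ as long as the iterates up to $S^t$ lie in $\NN_\delta$. Since $\|N\|\le\lambda^2$, every point of $\Od(d)^n$ within distance $\delta/4$ of $S^T$ lies in $\NN_{\delta/2}$. By induction, all later iterates stay within that distance. So they are all stable, and they converge in $d_F$ to a stable $S=S^\infty\in\NN_{\delta/2}$. Proposition~\ref{prop:con} gives $d_F(\TT S,S)=0$ and the stated rate.

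Thus $\LL S=\Lambda SQ$ for some $Q\in\Od(d)$, where $\Lambda_i=((\LL S)_i(\LL S)_i^\top)^{1/2}\succeq(\eta\lambda^2/2)I$ by Lemma~\ref{lem:factor}. Both $S^\top\Lambda S$ and $S^\top\LL S=nJ^\top\Sigma^2J+S^\top NS$ are positive definite, and $S^\top\LL S=(S^\top\Lambda S)Q$. Uniqueness of the polar decomposition gives $Q=I$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:gpm}]
Choose $\eta$ with $1-3\eta\ge\sqrt{2/(2+\eps)}$. For large $C_0$, \eqref{standing} and~\eqref{either} hold. It remains to check regularity. Write $(NZ)_i=H_iV_i+N_{ii}$, where $V_i=\frac1n\sum_{j\ne i}H_j^\top$. With probability $1-O(n^{-\gamma})$,
\[
\|N_{ii}\|\le C\alpha\lambda^2,\qquad\|V_i\|\le\sqrt\rho+C\lambda/\sqrt n,
\]
and then $\sqrt{\lambda^2+\|V_i\|^2}\le(1+\alpha)\beta\lambda^2$. Given $V_i$, the rows of $E_i+H_iV_i\Sigma^{-1}$ are independent centered Gaussian vectors, with a common covariance of norm at most $(1+\alpha)^2\beta^2\lambda^2$. So with probability $1-n^{-\gamma}$,
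\[
\|E_i+H_iV_i\Sigma^{-1}\|\le(1+\alpha)\beta\lambda\big(2\sqrt d+\sqrt{2\gamma\log n}\big)\le(1+\alpha)(2\alpha+1-3\eta)\lambda .
\]
The same bound holds for $\|H_iV_i\|/\lambda$. Hence $\Pr(W\notin\Omega_0)\le Cn^{1-\gamma}$. Proposition~\ref{prop:conv} and Lemma~\ref{lem:cert} now give convergence and tightness.

For $S\in\{S^0,S^\infty\}$, the matrices $S_i\bar S^\top$ are $C\beta$-Lipschitz on $\Omega$ and have a common conditional mean. By Lemma~\ref{lem:conc} and $\smin(\bar S)\ge1/2$, we have $\max_i\|S_i-S_1\|\le C\beta\sqrt{d+\log n}$ outside an event of probability $O(n^{1-\gamma})$. This proves~\eqref{block}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:sync}]
Fix $n$ and $d$, take $A=[\lambda I_d,0]$ with $\lambda^2=\sqrt m/\varsigma$, and let $m\to\infty$. Then $\SNR\to n/\varsigma^2$ and $\varsigma FF^\top/\sqrt m\to ZZ^\top$ in probability. The independent matrix $(HH^\top-mI)/\sqrt m$ converges to the GOE in total variation~\cite{BDER16}. Hence $\varsigma(DD^\top-mI)/\sqrt m$ converges to $ZZ^\top+\varsigma V$ in total variation. Apply Theorem~\ref{thm:gpm} with $\theta=m$.
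\end{proof}

\subsection{Nearly singular blocks: proof of Theorem~\ref{thm:tight}}\label{ss:wegner}

Theorem~\ref{thm:gpm} with $\gamma=1+\eps/8$ and $\theta=m$ settles the case $\SNR\ge(2+\eps/2)\log n+C'd$, for a suitable $C'=C'(\eps)$. In the remaining case, taking $C_0\ge C'+3$, we have
\[
d\le\log n,\qquad\ell:=e^L=m+\log n\le n^{1-\eps/6}.
\]
Take $\theta=0$ and $\gamma=2$, and choose $\eta$ with $(1-4\eta)^2(2+\eps)\ge2+\eps/2$. For large $C_0$, \eqref{standing} and~\eqref{either} hold. Note that $\lambda^2\ge2\log\log n$ is large. Let
\[
r_0=(1-3\eta)\lambda,\qquad I=\{i:\|E_i\|>r_0\},\qquad q=\ell^{-1-\eps/4}e^{-d}.
\]
Since $2\sqrt d+1\le\eta\lambda$, for $s\ge0$ we have
\begin{equation}\label{tail}
\Pr(\|E_i\|>r_0-1+s)\le e^{-(1-4\eta)^2\lambda^2/2}e^{-s^2/2}\le qe^{-s^2/2}.
\end{equation}

We need one consequence of this bound. Let $\mathcal A\subset\{\|E_i\|>r_0\}$ be an event whose sections in the direction of one entry of $E_i$ have Lebesgue measure at most $h$. Then
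\begin{equation}\label{section}
\Pr(\mathcal A)\le2hq .
\end{equation}
Indeed, let $x$ lie in a section, and consider the unit interval adjacent to $x$ on the side of the origin. On this interval $\|E_i\|>r_0-1$, and the Gaussian density is at least $e^{-1/2}$ times its value at $x$. So the density at $x$ is at most twice the conditional probability of $\{\|E_i\|>r_0-1\}$. Integrating gives~\eqref{section}.

\medskip\noindent{\bf Step 1: A stationary point.}
With probability $1-O(1/n)$, the matrix $W$ is bounded and
\begin{equation}\label{Hi}
\max_i\|H_i\|\le C\sqrt\ell,\qquad\max_i\|(NZ)_i\|\le C\sqrt{\ell\log n/n}+C\ell/n\le1 .
\end{equation}
In that case $\pi W\in\Omega_0$, because $\pi$ does not increase $\|E\|$, and all indices outside $I$ are regular for $W$. Apply Proposition~\ref{prop:conv} to $\pi W$, and call the resulting fixed point $S^\circ$. Let $\Omega_*$ be the event that $W$ is bounded, \eqref{Hi} holds, $\pi W\in\Omega$, and
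\[
d|I|+\|W-\pi W\|_F^2\le dnq\,\ell^{\eps/8}.
\]
By~\eqref{tail} and Markov's inequality, $\Pr(\Omega_*)\ge1-C\ell^{-\eps/8}$.

On $\Omega_*$, let $r=\sqrt{n/(\ell d)}$ and $\mathcal B=\{S\in\Od(d)^n:d_F(S,S^\circ)\le r\}$. Each block row of $N$ has norm at most $\|H_i\|\|H\|/n\le C/r$. Since $\lambda$ and $\ell$ are large, it follows that $\mathcal B\subset\NN_\delta$. By Proposition~\ref{prop:con}, applied to $W$ and $\pi W$, every $S\in\mathcal B$ satisfies
\begin{equation}\label{inv}
d_F(\TT S,S^\circ)\le r/8+C\sqrt{dnq\,\ell^{\eps/8}}\le r/4 .
\end{equation}
Let $S^*$ be a measurably chosen maximizer of the convex function $f(S)=\lag\LL S,S\rag$ over $\mathcal B$. Then
\[
0\ge f(\TT S^*)-f(S^*)\ge2\lag\LL S^*,\TT S^*-S^*\rag\ge0 .
\]
So each $S_i^*$ is a polar factor of $M_i:=(\LL S^*)_i$, that is, $M_i=\Lambda_iS_i^*$ with $\Lambda_i\succeq0$. By~\eqref{inv}, $d_F(S^*,S^\circ)\le r/4$.

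Put $\mu_i=\smin(M_i)$. For $i\notin I$ we have $\mu_i\ge\eta\lambda^2/2>1$. By Lemma~\ref{lem:cert}, it suffices to prove that $\Lambda\succ0$ and
\begin{equation}\label{goal}
\Big\|\frac1n\sum_i\frac{H_i^\top H_i}{\mu_i}\Big\|<1 .
\end{equation}

\medskip\noindent{\bf Step 2: A small ball estimate.} We claim that
\begin{equation}\label{wegner}
\Pr(\Omega_*\cap\{\mu_i\le t\})\le Cd^4qt\le C\ell^{-1-\eps/4}\,t\qquad(0<t\le1).
\end{equation}
Let $X=\frac1nD^\top S^*$, so that $M_i=A_iX$ and the top $d$ rows of $X$ form $\Sigma J$. Choose unit vectors $u,v$ with $M_iv=\mu_iu$ and $S_i^*v=u$. There is a pair $(a,b)$ with $|u_a|\,|(Jv)_b|\ge1/(2d)$. We bound the probability separately for each of the $d^2$ pairs.

Fix all entries of $W$ except the $(a,b)$ entry of $E_i$. Let $\mathcal X$ be the set of values of this entry for which $\Omega_*$ occurs. Write $D(x)$, $X(x)$, $S^*(x)$, and so on, for the objects at the value $x$. Define
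\[
\Psi_y(X)=\sum_j\|A_j(y)X\|_*-\frac n2\|X\|_F^2,\qquad\varphi(y)=\sup_{x\in\mathcal X}\Psi_y(X(x)).
\]
For $y\in\mathcal X$, the supremum is attained at $x=y$. To see this, let $S'$ be $S^*(x)$ with its $i$th block replaced by $\PP(A_i(y)X(x))$. Stability gives $d_F(S^\circ(x),S^\circ(y))\le C\beta\lambda\sqrt d\le C\sqrt d$. Hence $d_F(S',S^\circ(y))\le r/4+C\sqrt d\le r$, and $S'\in\mathcal B(y)$. Therefore
\begin{align*}
\Psi_y(X(x))&=\lag D(y)^\top S',X(x)\rag-\frac n2\|X(x)\|_F^2\le\frac{\|D(y)^\top S'\|_F^2}{2n}\\
&\le\frac{\|D(y)^\top S^*(y)\|_F^2}{2n}=\Psi_y(X(y)).
\end{align*}

Changing $y$ by $h$ adds $hs_be_ae_b^\top J(x)$ to $A_i(y)X(x)$. So $\varphi$ is convex and $2s_b$-Lipschitz. Its second difference $\varphi_h(y)=\varphi(y+h)+\varphi(y-h)-2\varphi(y)$ is thus nonnegative, and $\int\varphi_h\,dy\le4s_bh^2$.

Now let $y\in\mathcal X$ be a value at which $\mu_i\le t$ and $|u_a|\,|(Jv)_b|\ge1/(2d)$. Test the two nuclear norms $\|M_i\pm hs_be_ae_b^\top J\|_*$ against the orthogonal matrices $S_i^*$ and $S_i^*-2uv^\top$, in the more favorable order. This gives
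\[
\varphi_h(y)\ge2hs_b|u_a|\,|(Jv)_b|-2\mu_i\ge2t\qquad\text{for }h=4dt/s_b .
\]
Such values $y$ therefore have measure at most $32d^2t/s_b\le32d^2t$. Since $\mu_i\le1$ forces $i\in I$, the bound~\eqref{section} proves~\eqref{wegner}.

\medskip\noindent{\bf Step 3: Proof of~\eqref{goal}.}
Let $\tau=\ell^{1+\eps/8}/n$ and $\tau_1=\tau d\log n$. By~\eqref{wegner}, all $\mu_i$ exceed $\tau$, except with probability $C\ell^{-\eps/8}$. Then, with $I_t=\{i:\mu_i\le t\}$, the left side of~\eqref{goal} is at most
\begin{equation}\label{split}
\frac{2\|H\|^2}{\eta\lambda^2n}+\frac{\|H_I\|^2}{n}+\sum_{t=2^{-j}\in(\tau,1]}\frac{2\|H_{I_t}\|^2}{nt}.
\end{equation}
The first term is at most $C\alpha^2$. Since $I$ is independent of $H$, the second is at most $C(\ell+d|I|)/n=o(1)$ with probability $1-O(1/n)$.

\emph{Scales $t\le\tau_1$.} By a union bound, with probability $1-O(1/n)$ every set $I'$ of indices satisfies $\|H_{I'}\|^2\le C(m+|I'|\log n)$. There are $O(\log\log n)$ scales in this range. By~\eqref{wegner}, their contribution to~\eqref{split} on these events has expectation at most
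\[
\frac{Cm}{n\tau}+C\ell^{-1-\eps/4}\log n\,\log\log n\le C\ell^{-\eps/8}.
\]
So it is at most $1/4$, except with probability $C\ell^{-\eps/8}$.

\emph{Scales $t>\tau_1$.} In Lemma~\ref{lem:factor} we have $B_i=F_i+H_iK$, where $K=\frac1nH^\top S^*J^{-1}\Sigma^{-1}$. Here $\|K\|\le1$, $\|H_iK\|\le3\delta\lambda$, and $\smin(B_i)\le\mu_i$. Take an $n^{-2}$-net of the operator norm unit ball, with at most $(3n^2)^{md}$ points, and let $K'$ be a net point nearest to $K$. For every $i\in I_t$, the event
\[
\mathcal A_i(K',t)=\{\|H_iK'\|\le\eta\lambda,\ \ \smin(F_i+H_iK')\le2t\}
\]
then occurs. For fixed $K'$ and $t$, these events are independent, and $\mathcal A_i$ implies $\|E_i\|>r_0$.

If $B=F_i+H_iK'$ is invertible and $\smin(B)\le2t$, then $|(B^{-1})_{ba}|\ge1/(2dt)$ for some $a,b$. By the cofactor formula, $1/(B^{-1})_{ba}-B_{ab}$ does not depend on $B_{ab}$, so $B_{ab}$ is confined to an interval of length $4dt$ (compare~\cite{SST06}). Applying~\eqref{section} conditionally on $H$ gives $\Pr(\mathcal A_i\mid H)\le8d^3qt$. For a fixed unit vector $z$, it follows that
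\[
\E\exp\big(\tfrac14\|H_iz\|^2\mathbf 1_{\mathcal A_i}\big)\le1+2^{d/2}\cdot8d^3qt\le1+C\ell^{-1-\eps/4}t .
\]
Use Chernoff's bound, and a union bound over $K'$, over $t$, and over a $1/4$-net of vectors $z$. Outside an event of probability $O(1/n)$, we get $\|H_{I_t}\|^2\le C(n\ell^{-1-\eps/4}t+md\log n)$ at all these scales. Their contribution to~\eqref{split} is at most
\[
C\ell^{-1-\eps/4}\log n+\frac{Cmd\log n}{n\tau_1}\le C\ell^{-\eps/8}.
\]
This proves~\eqref{goal}, and with it Theorem~\ref{thm:tight}.\qed

\subsection{Failure of tightness: proof of Theorem~\ref{thm:fail}}

In this subsection, ``w.h.p.'' means with probability tending to one, and $c,C$ are absolute constants, except that in part (a) they may depend on $d$.

Suppose that $SS^\top$, with $S\in\Od(d)^n$, is a maximizer, and let $X=\frac1nD^\top S$. The SDP and its dual are strictly feasible. So there is a symmetric block diagonal $\Lambda$ with
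\begin{equation}\label{dual}
\Lambda\succeq\tfrac1nDD^\top,\qquad\Lambda_iS_i=A_iX .
\end{equation}
Almost surely $\Lambda_i\succeq A_iA_i^\top/n\succ0$. Hence $X$ has rank $d$, and
\begin{equation}\label{nec}
\Lambda_i^2=A_iXX^\top A_i^\top,\qquad\frac1n\sum_iA_i^\top\Lambda_i^{-1}A_i\preceq I_m .
\end{equation}

\begin{proof}[\bf Proof of part (a)]
By the Courant--Fischer theorem, the range of $X$ has an orthonormal basis $v_1,\dots,v_d$ with $\|Av_d\|\le\lambda$. Then, w.h.p., $\|X^\top v_d\|\le\lambda+\|W\|/\sqrt n\le\lambda+C$. Let $v$ be a unit vector orthogonal to this range.

Let $w_i$ be the generalized cross product of $A_iv_1,\dots,A_iv_{d-1}$, with $w_i=1$ if $d=1$. When $w_i\ne0$, put $u_i=w_i/\|w_i\|$. Then
\[
u_i^\top\Lambda_iu_i\le\|X^\top A_i^\top u_i\|=|u_i^\top A_iv_d|\,\|X^\top v_d\| .
\]
By~\eqref{nec} and the inequality $a^\top\Lambda_i^{-1}a\ge(u_i^\top a)^2/u_i^\top\Lambda_iu_i$, we obtain
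\begin{equation}\label{harm}
\frac1n\sum_{i:\,w_i\ne0}\frac{(u_i^\top A_iv)^2}{|u_i^\top A_iv_d|}\le\lambda+C .
\end{equation}

Consider the events
\[
\big\{t\|w_i\|<|w_i^\top A_iv_d|\le2t\|w_i\|,\ \ |w_i^\top A_iv|\ge\|w_i\|\big\},\qquad0<t\le1 .
\]
For a fixed orthonormal frame with $\|Av_d\|\le\lambda$, such an event has probability at least $cte^{-(\lambda+2)^2/2}$. This is because, given $u_i$, the variables $u_i^\top A_iv_d$ and $u_i^\top A_iv$ are independent Gaussians of variance one.

After squaring, these events are defined by three polynomial inequalities of bounded degree, with $O(m)$ real parameters. Such a class has VC dimension $O(m)$ by~\cite{GJ95}. So the expected largest difference between frequency and probability is $O(\sqrt{m/n})$ by~\cite[Theorem 8.3.23]{V18}, and w.h.p.\ this difference is at most $n^{-1/5}$. Each dyadic $t\in[n^{-1/10},1]$ therefore contributes at least $ce^{-(\lambda+2)^2/2}$ to~\eqref{harm}, whatever the frame. The total is at least $(\log n)^{\eps/2-o(1)}$, which contradicts~\eqref{harm}.
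\end{proof}

\begin{proof}[\bf Proof of part (b)]
Since $\lambda^2\le\SNR+\rho$, part (a) covers $m\le(\log n)^{1+\eps/4}$. Assume that $m$ is larger. We show that a rank-one maximizer has no near ties, and that near ties are likely.

Write the clouds as vectors $a_j=\lambda e_1+w_j\in\RR^m$. Put
\[
M=\min\{m,n\}\ge e^L/2,\qquad\Gamma=L(1+\sqrt\rho),\qquad\xi=C\big(\Gamma+\sqrt{m\log n}\big).
\]
Then $\lambda^2\le2\Gamma$ and $m/\Gamma^2\ge M/(4L^2)$. In particular $\xi=o(m/\Gamma)$. The following hold w.h.p.
\begin{enumerate}[(i)]
\item $|\lag a_j,a_l\rag|\le\xi$ for all $j\ne l$. This has probability at least $1-n^{-2}$.
\item $\|a_j\|^2\ge m/2$ for all $j$, and the off-diagonal part of $DD^\top$ has norm at most $Cn\Gamma$.
\item For every $i$ and all signs $s_j$, the vector $u=\sum_{j\ne i}s_ja_j$ satisfies $\|u\|\le Cn\Gamma$ and $\lambda|u_1|\le\sqrt{(2-\eps/2)L}\,\|u\|$.
\item For every set $U$ and all signs, with $b=\sum_{j\in U}s_ja_j$, at most $n/8$ indices $l\notin U$ have $|\lag a_l,b\rag|<c\|b\|$.
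\end{enumerate}
The second bound in (iii) is trivial if $\lambda^2\le L$. Otherwise it follows from $|u_1|\le n(\lambda+C)$ and $\|u-u_1e_1\|\ge(1-o(1))n(\sqrt\rho-3)$, which give $\lambda^2u_1^2/\|u\|^2\le(1+o(1))\SNR$. For (iv), the $a_l$ with $l\notin U$ are independent of $b$, so the failure probability is at most $3^n2^nc^{n/8}$.

Let $\mathcal F$ be the event that (i)--(iv) hold and that some $ss^\top$, with $s\in\{\pm1\}^n$, is a maximizer. We must show that $\Pr(\mathcal F)\to0$.

\medskip\noindent{\bf Step 1: A margin.}
On $\mathcal F$, let $c_{jl}=s_js_l\lag a_j,a_l\rag$. By~\eqref{dual}, the matrix $R$ with off-diagonal entries $-c_{jl}$ and zero row sums is positive semidefinite. For $|U|\le n/2$, put
\[
e(U)=\mathbf 1_U^\top R\mathbf 1_U=\sum_{j\in U,\,l\notin U}c_{jl},\qquad b=\sum_{j\in U}s_ja_j .
\]
By (ii), $\Tr R\le Cn^2\Gamma$. So by (iv) there is a set $U'$, disjoint from $U$ and of size at least $n/4$, on which $R_{ll}\le Cn\Gamma$ and $|\lag a_l,b\rag|\ge c\|b\|$. Let $z$ agree with $R\mathbf 1_U$ on $U'$ and vanish elsewhere. Then $\|z\|^2\ge cn\|b\|^2$, and the Cauchy--Schwarz inequality gives
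\[
\|z\|^4=(z^\top R\mathbf 1_U)^2\le(z^\top Rz)\,e(U)\le Cn\Gamma\|z\|^2e(U).
\]
Thus $\|b\|^2\le C\Gamma e(U)$. On the other hand,
\[
e(U)=\sum_{j\in U}\big(R_{jj}+\|a_j\|^2\big)-\|b\|^2\ge m|U|/2-\|b\|^2 .
\]
Combining the two bounds gives $e(U)\ge\omega|U|$, where $\omega=cm/\Gamma$. Recall that $\xi=o(\omega)$.

\medskip\noindent{\bf Step 2: Resampling one point.}
Let $\mathcal F_i$ be the event that there are signs $(s_j)_{j\ne i}$ with the following two properties. The vector $u=\sum_{j\ne i}s_ja_j$ satisfies the bounds in (iii). Flipping the signs on any set $U\not\ni i$ with $|U|\le n/2$ decreases $\|u\|^2$ by at least $2\omega|U|$. These signs are then unique up to a global sign. The event $\mathcal F_i$ does not depend on $a_i$, and it contains $\mathcal F$ by Step~1 and (i).

Let $\mathcal H_i=\mathcal F_i\cap\{|\lag a_i,u\rag|\le\omega/8\}$. Given the other points, $\lag a_i,u\rag/\|u\|$ is Gaussian with variance one and mean $\lambda u_1/\|u\|$. Hence
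\[
\Pr(\mathcal H_i)\ge\frac{cM}{nL^2}\,e^{-(1-\eps/5)L}\,\Pr(\mathcal F_i)\ge\frac{ce^{\eps L/5}}{nL^2}\,\Pr(\mathcal F).
\]

Suppose that $\mathcal H_i$ and (i) hold. The two extensions of $(s_j)_{j\ne i}$ to the index $i$ have objective value at least $\|u\|^2+\|a_i\|^2-\omega/4$. Up to a global sign, any other sign vector flips a nonempty set $U\not\ni i$ with $|U|\le n/2$. Its value is at most
\[
\|u\|^2+\|a_i\|^2-2\omega|U|+\omega/4+4\xi|U|<\|u\|^2+\|a_i\|^2-\omega .
\]
So, up to a global sign, the two best sign vectors differ exactly in coordinate $i$. The data therefore determine $i$, and the events $\mathcal H_i$ are disjoint when (i) holds. It follows that $\sum_i\Pr(\mathcal H_i)\le1+1/n$, and hence $\Pr(\mathcal F)\le CL^2e^{-\eps L/5}\to0$.
\end{proof}

\begin{proof}[\bf Proof of part (c)]
Here $A=[\lambda I_d,0]$ and $\lambda^2\le c_0d+\sqrt{c_0d\rho}$.

\medskip\noindent{\bf Case 1: $m\ge d/c_0$.}
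Put $p=nd$, $\nu=p+2\sqrt{pm}$ and $T=WW^\top-mI$. W.h.p., $\|DD^\top-WW^\top\|\le n(\lambda^2+C\lambda\sqrt d)\le Cc_0^{1/4}\nu$. Feasible matrices have trace $p$. So it suffices to find an absolute $c_1>0$ such that, for small $c_0$, w.h.p.
\begin{equation}\label{gap}
\max_{S\in\Od(d)^n}\lag T,SS^\top\rag\le(1-2c_1)p\nu,\qquad\max_{G\text{ feasible}}\lag T,G\rag\ge(1-c_1)p\nu .
\end{equation}

Let $k=\lfloor3p/4\rfloor$. W.h.p.\ all eigenvalues of $T$ are at most $(1+o(1))\nu$. By interlacing with a principal $k\times k$ submatrix, the lowest $k$ are at most $0.9\nu$. Let $\Pi$ project onto the span of the corresponding eigenvectors, with ties broken at random. This span is uniformly distributed, so we may realize it as the range of a Gaussian $p\times k$ matrix $V$, and w.h.p.\ $\|V\|\le3\sqrt p$.

For fixed $S$, the matrix $V^\top S/\sqrt n$ is standard Gaussian, so $\Pr(\|V^\top S\|_F\le6\zeta p)\le(C\zeta)^{kd}$. The set $\Od(d)^n$ has a $\zeta\sqrt p$-net in Frobenius norm with at most $(C/\zeta)^{pd/2}$ points, obtained by exponentiating a net of skew-symmetric matrices. Hence, for a small absolute $\zeta$, w.h.p.\ every $S$ has $\|V^\top S\|_F\ge3\zeta p$, and so $\|\Pi S\|_F^2\ge\zeta^2p$. This gives the first bound in~\eqref{gap}, with $c_1=\zeta^2/30$.

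For the second bound, suppose first that $m\le c_2p$, with $c_2$ small in terms of $c_1$. Let $Y_i=(W_iW_i^\top)^{-1/2}W_i$. Then $YY^\top$ is feasible, and w.h.p.
\[
\lag WW^\top,YY^\top\rag\ge\frac{(\Tr W^\top Y)^2}m=\frac1m\Big(\sum_i\|W_i\|_*\Big)^2\ge(1-o(1))(1-\sqrt{c_0})^2p^2,
\]
which suffices.

If $m>c_2p$, pass to a subsequence along which $m/p$ converges in $[c_2,\infty]$. The spectral distribution of $T/\nu$ then converges to a law whose support has right endpoint $1$. This is the Marchenko--Pastur law~\cite{MP67}, or the semicircle law~\cite{BY88} if $m/p\to\infty$. So for some $c'>0$, w.h.p.\ the top $j=\lceil c'p\rceil$ eigenvalues exceed $(1-c_1/2)\nu$. Let $Y$ hold their orthonormal eigenvectors. Its range is uniformly distributed and $j\gg d+\log n$, so w.h.p.\ $\max_i\|Y_i\|^2\le(1+o(1))j/p$. Complete $YY^\top/\max_i\|Y_i\|^2$ to a feasible matrix by adding positive semidefinite diagonal blocks. Since $\max_i\|T_{ii}\|=o(\nu)$, this matrix satisfies the second bound in~\eqref{gap}.

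\medskip\noindent{\bf Case 2: $d<m\le(1+c_0)d$.}
Now $\lambda^2\le2c_0d$, and w.h.p.\ $\|X\|\le\|D\|/\sqrt n\le2\sqrt d$. Take a unit vector $v$ orthogonal to the range of $X$. Put $a_i=A_iv$ and $K_i=A_iA_i^\top-a_ia_i^\top$. Then $\Lambda_i^2\preceq4dK_i$, so~\eqref{nec} and the operator monotonicity of the square root give
\[
\frac1n\sum_ia_i^\top K_i^{-1/2}a_i\le2\sqrt d .
\]
Let $Q_s(B)=s^2(B^\top B+s^2I)^{-1}$ and $\bar Q_s=\frac1n\sum_iQ_s(A_i)$. The Schur complement formula gives $a_i^\top(K_i+s^2I)^{-1}a_i=1/(v^\top Q_s(A_i)v)-1$. Using $K^{-1/2}=\frac2\pi\int_0^\infty(K+s^2I)^{-1}ds$ and Jensen's inequality, we get
\begin{equation}\label{int}
\frac2\pi\int_0^\infty\big(\|\bar Q_s\|^{-1}-1\big)\,ds\le2\sqrt d .
\end{equation}
The integrand is nonnegative.

Let $s=\zeta\sqrt d$ with $c_0^{1/4}\le\zeta\le1$. By the resolvent identity for the symmetric dilation of $B$, the map $Q_s$ is $1/s$-Lipschitz in operator norm and $2/s$-Lipschitz in Frobenius norm. So replacing each $A_i$ by $W_i$ changes $\bar Q_s$ by at most $\lambda/s\le2\zeta$. The matrix $\E Q_s(W_1)$ is a multiple of the identity. By the quarter-circle law for $E_1$, whose density is at most $2/\pi$, its norm is at most $c_0+\zeta+o(1)$. By Lemma~\ref{lem:conc}, $\frac1n\sum_iQ_s(W_i)$ is w.h.p.\ within $C/(\zeta\sqrt n)$ of this mean.

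Apply these bounds at dyadic $\zeta$, and use that $\bar Q_s$ increases with $s$. W.h.p., $\|\bar Q_s\|\le10\zeta$ for all $\zeta\in[c_0^{1/4},1]$. This contradicts~\eqref{int} if $c_0$ is small.
\end{proof}

\subsection{Optimality: proof of Corollary~\ref{cor:opt}}

The following lemma transfers failure from one dimension to a higher one.

\begin{lemma}\label{lem:embed}
Let $1\le d'<d$, $k=d-d'$ and $A'\in\RR^{d'\times(m-k)}$. Let $A^{(s)}=\diag(sI_k,A')$. For fixed $n$,
\[
\liminf_{s\to\infty}\Pr\big(\text{\eqref{sdp} fails for }A^{(s)}\big)\ge\Pr\big(\text{\eqref{sdp} fails for }A'\big).
\]
\end{lemma}
\begin{proof}
Fix the noise, and let $A_i'$ be the lower right $d'\times(m-k)$ block of $A_i$. Multiply each $A_i$ on the left by an orthogonal matrix $I+O(1/s)$ that makes its lower left block vanish. This only conjugates the SDP, and now
\[
A_iA_j^\top=\begin{pmatrix}s^2I_k+O(s)&O(1)\\O(1)&A_i'A_j'^\top+o(1)\end{pmatrix}.
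\]
Split feasible matrices accordingly into $G^{11}$, $G^{12}$ and $G^{22}$. Suppose that there are maximizers $G(s)$ of rank $d$ along a sequence $s\to\infty$, and let $G$ be a limit point. The terms of order $s^2$ force $G_{ij}^{11}=I_k$ for all $i,j$. Together with $G\succeq0$ and $G_{ii}=I_d$, this gives $G^{12}=0$.

Compare $G(s)$ with $G^{11}(s)\oplus G'$, where $G'$ is any feasible matrix for the clouds $A_i'$. In the limit we find that $G^{22}$ is a maximizer for these clouds. Its rank is at most $d-k=d'$. Fatou's lemma completes the proof.
\end{proof}

The upper bounds in Corollary~\ref{cor:opt} follow from Theorem~\ref{thm:tight}. For the lower bounds, it suffices to consider sequences with $n\to\infty$. In Lemma~\ref{lem:embed}, take $A'=[\lambda I_{d'},0]$, and let $m'=m-d+d'$, $\SNR'$ and $L'$ be the parameters of the smaller problem. For $s\ge\lambda$ we have $\smin(A^{(s)})=\lambda$ and
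\[
1\le\SNR'/\SNR\le1+d/(n\lambda^2).
\]

If $d\le L$, take $d'=1$ and choose $\lambda$ so that $\SNR=(2-\eps)L$. Then $\SNR'\le(1+1/n)\SNR$ and $L'\ge L-O(1)$. By Theorem~\ref{thm:fail}(b) and Lemma~\ref{lem:embed}, $\SNR_*\ge(2-\eps)L$ for large $n$.

If $d>L$, then $d\to\infty$. Theorem~\ref{thm:fail}(c) gives $\SNR_*\ge c_0d$ unless $(1+c_0)d<m<d/c_0$. In that range take $d'=\lfloor c_0^2d\rfloor$, so that $m'\ge d'/c_0$, and choose $\lambda$ so that $\SNR'=c_0d'$. Theorem~\ref{thm:fail}(c) and Lemma~\ref{lem:embed} give $\SNR_*\ge c_0d'/2$ for large $n$.\qed

\begin{thebibliography}{99}\small
\bibitem{BY88} Z.~D. Bai and Y.~Q. Yin. Convergence to the semicircle law. \emph{Ann. Probab.}, 16, 1988.
\bibitem{BBS17} A.~S. Bandeira, N. Boumal, and A. Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.}, 163, 2017.
\bibitem{BKS14} A.~S. Bandeira, Y. Khoo, and A. Singer. Open problem: Tightness of maximum likelihood semidefinite relaxations. \emph{Proc. COLT}, PMLR 35:1265--1267, 2014.
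\bibitem{BDER16} S. Bubeck, J. Ding, R. Eldan, and M.~Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms}, 49, 2016.
\bibitem{CY21} X. Chen and Y. Yang. Cutoff for exact recovery of Gaussian mixture models. arXiv:2001.01194.
\bibitem{GJ95} P.~W. Goldberg and M.~R. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.}, 18, 1995.
\bibitem{G75} J.~C. Gower. Generalized Procrustes analysis. \emph{Psychometrika}, 40, 1975.
\bibitem{Li97} R.-C. Li. Relative perturbation bounds for the unitary polar factor. \emph{BIT}, 37, 1997.
\bibitem{L21a} S. Ling. Generalized orthogonal Procrustes problem under arbitrary adversaries. arXiv:2106.15493.
\bibitem{L21} S. Ling. Near-optimal bounds for generalized orthogonal Procrustes problem via generalized power method. arXiv:2112.13725.
\bibitem{L22} S. Ling. Improved performance guarantees for orthogonal group synchronization via generalized power method. \emph{SIAM J. Optim.}, 32, 2022.
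\bibitem{L26} S. Ling. Improved global landscape guarantees for low-rank factorization in synchronization. arXiv:2601.20292.
\bibitem{Luo26} S. Luo. Uncertainty quantification of least squares estimator for generalized orthogonal Procrustes problems. arXiv:2612.00054.
\bibitem{MP67} V.~A. Marchenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.}, 1, 1967.
\bibitem{MVV87} K. Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7, 1987.
\bibitem{N22} M. Ndaoud. Sharp optimal recovery in the two-component Gaussian mixture model. arXiv:1812.08078.
\bibitem{SST06} A. Sankar, D.~A. Spielman, and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.}, 28, 2006.
\bibitem{V18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
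\bibitem{W72} P.-\AA. Wedin. Perturbation bounds in connection with singular value decomposition. \emph{BIT}, 12, 1972.
\bibitem{W81} F. Wegner. Bounds on the density of states in disordered systems. \emph{Z. Phys. B}, 44, 1981.
\bibitem{Z25} A.~Y. Zhang. Tightness of SDP and Burer--Monteiro factorization for phase synchronization in high-noise regime. arXiv:2510.01522.
\bibitem{ZB18} Y. Zhong and N. Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.}, 28, 2018.
\end{thebibliography}

\end{document}
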